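\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newtheorem*{emc}{Erd\H os Matching Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}{Problem}

\title{The Erd\H os Matching Conjecture with explicit constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many $k$-subsets of an $n$-set can one take with no $s+1$ of them pairwise disjoint? The answer conjectured by Erd\H os was recently confirmed for $k+s\ge 2^{45}$. We prove two bounds that hold far below this threshold. For $k\ge4$, $s\ge1000$ and $n\ge (k+1)(s+3\sqrt{s\ln s})$, the maximum is $\binom nk-\binom{n-s}k$, as conjectured. For all $k\ge3$ and $s\ge1$, it is at most $\binom nk-\binom{n-\sigma}k$ with $\sigma=s+\frac12\ln s$, provided $n\ge(k+1)\sigma+\frac32k$. The main tool is a signed averaging argument, which finds an edge that can be deleted at small cost. No computer is used.
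\end{abstract}
\maketitle

\section{Introduction}

Let $\ff\subset\binom{[n]}k$, where $[n]=\{1,\ldots,n\}$. The \emph{matching number} $\nu(\ff)$ is the largest number of pairwise disjoint members of $\ff$. We study the maximum $m(n,k,s)$ of $|\ff|$ over all families with $\nu(\ff)\le s$. Two such families are $\binom{[k(s+1)-1]}k$ and
\[
\aaa(n,k,s):=\Big\{A\in\binom{[n]}k: A\cap[s]\ne\emptyset\Big\},\qquad |\aaa(n,k,s)|=\binom nk-\binom{n-s}k .
\]

\begin{emc}[Erd\H os \cite{E}]
For $n\ge k(s+1)$,
\[
m(n,k,s)=\max\Big\{\binom nk-\binom{n-s}k,\ \binom{k(s+1)-1}k\Big\}.
\]
\end{emc}

We abbreviate the name to EMC. The conjecture holds for $s=1$ \cite{EKR}, for $k=2$ \cite{EG} and for $k=3$ \cite{F17}. Frankl \cite{F13} proved it for $n\ge(2s+1)k-s$. Frankl and Kupavskii \cite{FK} reached $n\ge\frac53sk-\frac23s$ for $s$ larger than an unspecified constant.

Much more became known in 2026. Hou, Hu and Liu \cite{HHL} settled the case $k=4$, $s\ge6004$. Building on the proofs of the conjectures of Feige \cite{Fu,NW} and Samuels \cite{L1}, Cao, Liu and Zhang \cite{CLZ} obtained the range $n\ge(k+1)s$ for $s\ge s_0(k)$, and $n\ge(k+0.6)s$ if also $k\ge5$. Chi, Sun and Wang \cite{CSW} covered all $n$ for $s\ge s_0(k)$, and Wen and Lv \cite{WL} made $s_0$ independent of $k$. Finally, Iarovikova et al.\ \cite{I} and Ling \cite{L2} independently proved the EMC for all but finitely many triples $(n,k,s)$. Ling states the explicit, computer-assisted threshold $k+s+1\ge2^{45}$.\footnote{A proof of the whole conjecture is claimed in \cite{M}. The later papers cited here treat the conjecture as open, and we do not use that claim.}

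What remains is the region $k+s<2^{45}$. To our knowledge, the best explicit range there in which $\aaa(n,k,s)$ is known to be extremal, for general $k$, is still that of \cite{F13}. Our first result brings the leading coefficient down from $2$ to $1$, with small explicit constants.

\begin{thm}\label{thm1}
Let $k\ge4$, $s\ge1000$ and $n\ge(k+1)\big(s+3\sqrt{s\ln s}\big)$. Then
\[
m(n,k,s)=\binom nk-\binom{n-s}k .
\]
\end{thm}

The range always includes $n\ge\frac54(k+1)s$, and for $k\ge4$ the theorem implies that of \cite{FK}. For $k=10$ and $s=10^4$, say, it applies from about $n=12s$ on, while \cite{F13} needs $n>19s$.

Section~\ref{prel} collects what we need about shifting and shadows. The main tool is proved in Section~\ref{secstep}. It gives Theorem~\ref{thm2} below in Section~\ref{secgen}, and Theorem~\ref{thm1} is deduced from that theorem in Section~\ref{secexact}.

\subsection{A bound valid for all $k$ and $s$}
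For real $x$ put $\binom xk=x(x-1)\cdots(x-k+1)/k!$. Our second result has no largeness assumption at all.

\begin{thm}\label{thm2}
Let $k\ge3$, $s\ge1$ and $\sigma=s+\frac12\ln s$. If $n\ge\big\lfloor(k+1)\sigma+\frac{3k-1}2\big\rfloor$, then
\[
m(n,k,s)\le\binom nk-\binom{n-\sigma}k .
\]
\end{thm}

In this range, the EMC therefore predicts the matching number up to $\frac12\ln s$ edges.

\begin{cor}
Let $k\ge3$, $s\ge1$ and $n\ge(k+1)s+\frac32k$. If $\ff\subset\binom{[n]}k$ and $|\ff|\ge|\aaa(n,k,s)|$, then $\nu(\ff)\ge s-\frac12\ln s$.
\end{cor}

Indeed, Theorem~\ref{thm2} rules out $\nu(\ff)+\frac12\ln\nu(\ff)<s$.

\section{Preliminaries}\label{prel}

A family is \emph{initial} if it is closed under replacing an element of a member by a smaller element outside that member. It is \emph{terminal} if the same holds for larger elements. By shifting \cite{F87}, the maximum $m(n,k,s)$ is attained by an initial family $\ff$. Then the family $\G=\binom{[n]}k\setminus\ff$ of \emph{missing sets} is terminal.

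The \emph{density} of a subfamily of $\binom Yl$ is its size divided by $\binom{|Y|}l$. The density of an initial family does not decrease when the last point of the ground set is deleted. For $S\subset[s+1]$ we write
\[
\ff(S):=\{F\setminus S: F\in\ff,\ F\cap[s+1]=S\},
\]
and likewise for other families.

Let $\partial^j\G$ be the family of $(k-j)$-subsets of members of $\G$, and let $\partial=\partial^1$. The Kruskal--Katona theorem \cite{Kr,Ka} says that, for given $|\G|$, the size of $\partial^j\G$ is minimized by an initial segment of the colex order. The shadows of such a segment are again initial segments. Lov\'asz's form \cite{Lo} of the theorem says that $|\G|\ge\binom xk$, with real $x\ge k$, implies $|\partial^j\G|\ge\binom x{k-j}$.

Part (i) of the next lemma is standard, see \cite{I,L2}. Part (ii) keeps separate track of the sets avoiding $[s+1]$.

\begin{lem}\label{lemkk}
Let $n=n_0+r$ with $r\ge0$, let $\G\subset\binom{[n]}k$ be terminal, and put $\G_0=\G\cap\binom{[n_0]}k$. Suppose that $|\G_0|\ge\binom xk$ for a real $x\ge k$.
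\begin{itemize}
\item[(i)] We have $|\G|\ge\binom{x+r}k$.
\item[(ii)] If $|\G_0(\emptyset)|\le\binom wk$ for an integer $w$ with $k\le w\le n_0-s-1$, then
\[
|\G|-|\G(\emptyset)|\ge\binom{x+r}k-\binom{w+r}k .
\]
\end{itemize}
\end{lem}

\begin{proof}
Since $\G$ is terminal, the union of a member of $\partial^j\G_0$ and a $j$-subset of $[n_0+1,n]$ belongs to $\G$. Lov\'asz's bound and Vandermonde's identity give (i). Part (ii) follows in the same way once we show that at least $\binom x{k-j}-\binom w{k-j}$ members of $\partial^j\G_0$ meet $[s+1]$.

Form $\G^*$ by replacing each $\G_0(S)$ with the colex initial segment of the same size on $Y=[s+2,n_0]$. Every $k$-subset of $Y$ containing a member of $\G_0(S)$ lies in $\G_0(\emptyset)$. Hence the density of $\G_0(S)$ is at most $\binom wk/\binom{|Y|}k$, which implies $|\G_0(S)|\le\binom w{k-|S|}$. So all the families $\G^*(S)$ are supported on the first $w$ points of $Y$, and at most $\binom w{k-j}$ members of $\partial^j\G^*$ avoid $[s+1]$. At least $\binom x{k-j}-\binom w{k-j}$ members therefore meet it.

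For each $S$, the family $(\partial^j\G^*)(S)$ is a union of shadows of the families $\G^*(S')$ with $S'\supset S$. These shadows are initial segments, so the union equals one of them. By the Kruskal--Katona theorem, $|(\partial^j\G^*)(S)|\le|(\partial^j\G_0)(S)|$. Summing over nonempty $S$ finishes the proof.
\end{proof}

\subsection{Families without dense links}
The bound in Lemma~\ref{lemkk}(i) is attained by the complement of a union of full stars. It can be improved when no link is close to complete.

\begin{lem}\label{lemgrow}
Let $k\ge4$ and $N\ge1000k$. Let $\G'\subset\binom{[N+1]}k$ be terminal, and put $\G=\G'\cap\binom{[N]}k$. Suppose that $\h=\binom{[N]}k\setminus\G$ has density $\mu$, and that the link $\{H\setminus\{1\}:1\in H\in\h\}$ has density at most $1-1/e$ on $[2,N]$. Write $|\G|=\binom zk$ and $|\G'|=\binom{z'}k$ with $z,z'\ge k$. Then
\[
z'\ge z+1+\frac{0.18\mu}{k+1}.
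\]
\end{lem}

\begin{proof}
Let $\mu_1\ge\ldots\ge\mu_N$ be the densities of the vertex links of $\h$. Their mean is $\mu$, so $\mu\le1-1/e$. Define $J$ by $|\partial\G|=(1-\mu+J)\binom N{k-1}$. For a uniformly random $(k-1)$-set $B$, let $\mu_B$ be the proportion of the $k$-sets containing $B$ that lie in $\h$. Then
\[
J=\mu-\Pr[\mu_B=1]\ge\E[\mu_B(1-\mu_B)]=\sum_{j=1}^k\frac{j(N+1-j)}{k(N+1-k)}W_j .
\]
Here $W_j$ is the squared norm of the projection of the indicator of $\h$ on the $j$-th eigenspace of the Johnson graph, and the last equality uses the standard eigenvalues of that graph. As $\sum_{j\ge1}W_j=\mu(1-\mu)$, we get $kJ\ge2\mu(1-\mu)-W_1$.

The sets $B$ with $\mu_B=1$ form an initial family, and those avoiding $N$ lie in the link of $N$. Thus $\mu_N\ge\mu-J$, and
\[
W_1=\frac{k(N-1)}{N-k}\cdot\frac1N\sum_v(\mu_v-\mu)^2\le\frac{k(N-1)}{N-k}(\mu_1-\mu)(\mu-\mu_N)\le(0.633-\mu)kJ .
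\]
Consequently,
\begin{equation}\label{eqI}
I:=\frac{kJ}{1-\mu}\ge\frac{2\mu}{1.633-\mu}.
\end{equation}

Put $a=k/(z-k+1)$ and $K=a(N-z)$. From $(z/N)^k\ge1-\mu\ge1/e$ we get $a<0.002$. With $y=(1-\mu)^{1/4}$, we also get
\[
K\le1.002k\big((1-\mu)^{-1/k}-1\big)\le1.002\cdot4\big(y^{-1}-1\big)=\frac{1.002\cdot4\mu}{y+y^2+y^3+y^4}.
\]
The function $(y+y^2+y^3+y^4)/4$ is concave in $\mu$, and it is at least $1-0.702\mu$ at both ends of $[0,1-1/e]$. Hence $K\le1.002\mu/(1-0.702\mu)\le1.14$. Together with \eqref{eqI}, this gives
\[
I-K\ge\frac{(0.3637-0.402\mu)\,\mu}{(1.633-\mu)(1-0.702\mu)}\ge0.19\mu .
\]
The denominator is convex, so the last inequality needs checking only at $\mu=0$ and $\mu=0.633$, after dividing by $\mu$.

Let $g=0.18\mu/(k+1)$. The estimates above give $g(1+a)(k+K)\le I-K$. Since $|\G'|\ge|\G|+|\partial\G|$, we have
\[
\frac{|\G'|}{|\G|}\ge1+\frac{k+I}{N-k+1}=1+a\,\frac{k+I}{k+K}\ge(1+a)(1+ga)\ge(1+a)^{1+g}.
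\]
On the other hand, Bernoulli's inequality gives
\[
\binom{z+1+g}k\Big/\binom zk=\prod_{j=0}^{k-1}\Big(1+\frac{1+g}{z-j}\Big)\le\prod_{j=0}^{k-1}\Big(1+\frac1{z-j}\Big)^{1+g}=(1+a)^{1+g}.
\]
Thus $z'\ge z+1+g$.
\end{proof}

\section{Some edge is avoided by few missing sets}\label{secstep}

We will prove Theorem~\ref{thm2} by deleting one edge and one further vertex at a time. Induction on $s$ by deleting an edge already appears in \cite[Section 5]{FK}, where the edge is chosen uniformly at random. Here we average with signed weights instead. The weights are obtained by revealing a random missing set in random order, as in the entropy proof of the Kruskal--Katona theorem by Chao and Yu \cite{CY}. The constant $(1+1/k)^k$ below is the one in Feige's inequality \cite{Fu,NW}, and conditioning on the failure event also plays a role in \cite{HN}. We use no result from these four papers.

Throughout the section, $\sigma>0$ is real and $n-\sigma\ge2k$. For $j\in[k]$ put
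\[
n_j:=n-j+1,\qquad y_j:=n_j-k-\sigma,\qquad\text{and let}\qquad L:=1-\sum_{j=1}^k\frac{k\sigma}{n_jy_j}.
\]

\begin{prop}\label{propstep}
Suppose that $L>0$ and
\begin{equation}\label{eqcond}
\prod_{j=1}^k\Big(1+\frac\sigma{y_j}\Big)\ge\Big(1+\frac1k\Big)^k .
\end{equation}
Let $\ff\subset\binom{[n]}k$ be initial, with fewer than $\binom{n-\sigma}k$ missing sets. Then some $(k+1)$-set contains a member of $\ff$ and is disjoint from fewer than
\[
\frac{n-k}{nL}\binom{n-k-\sigma}k
\]
missing sets.
\end{prop}

Let $\G$ be the family of missing sets, which we may assume to be nonempty. Let $U(B)$ be the number of members of $\G$ disjoint from $B$. For a function $f$ on vertices, we write $f(F)=\sum_{v\in F}f(v)$. Put
\[
a_j:=\frac{y_j+k}{y_j},\qquad b_j:=a_j\,\frac{n_j-k}{n_j}=1+\frac{k\sigma}{n_jy_j}.
\]
Then
\begin{equation}\label{eqab}
\prod_{j=1}^ka_j=\binom{n-\sigma}k\Big/\binom{n-k-\sigma}k,\qquad\sum_{j=1}^kb_j=k+1-L .
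\end{equation}

Choose $A\in\G$ uniformly at random, and list its elements in a uniformly random order $X_1,\ldots,X_k$. Put $V_j=[n]\setminus\{X_1,\ldots,X_{j-1}\}$ and $\bar A=V_{k+1}$. For $v\in V_j$ let
\[
\omega_j(v):=n_j\Pr[X_j=v\mid X_1,\ldots,X_{j-1}].
\]
The function $\omega_j$ has mean $1$ on $V_j$. It is nondecreasing because $\G$ is terminal. Every outcome $(X_1,\ldots,X_k)$ has probability $1/(k!|\G|)$, so
\[
\prod_{j=1}^kb_j\omega_j(X_j)=\frac{\binom{n-\sigma}k}{|\G|}\prod_{j=1}^k\Big(1+\frac\sigma{y_j}\Big)\ge\Big(1+\frac1k\Big)^k .
\]
By the AM--GM inequality and \eqref{eqab}, every outcome satisfies
\begin{equation}\label{eqamgm}
\sum_{j=1}^kb_j\big(\omega_j(X_j)-1\big)\ge L .
\end{equation}

We now stop this sum when it reaches $L$. Set $S_0=0$, and for $j=1,\ldots,k$ and $v\in V_j$ define
\[
h_j(v):=\min\big\{b_j(\omega_j(v)-1)+\delta_j,\ L-S_{j-1}\big\},\qquad S_j:=S_{j-1}+h_j(X_j).
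\]
Here $\delta_j\ge0$ is the least number for which $h_j(V_j)=0$. It exists by continuity: as $S_{j-1}\le L$, the sum is nonpositive for $\delta_j=0$ and nonnegative for large $\delta_j$.

The function $h_j$ is determined by $X_1,\ldots,X_{j-1}$. Both $h_j$ and $b_j(\omega_j-1)-h_j$ are nondecreasing and sum to zero on $V_j$. Moreover, every outcome satisfies
\begin{equation}\label{eqS}
S_j\le L\ \text{ for all }j,\qquad S_k=L .
\end{equation}
Indeed, if $S_j=L$ for some $j$, then each later $h_i$ is nonpositive with sum zero, so it vanishes. If $S_j<L$ for all $j$, then $h_j(X_j)\ge b_j(\omega_j(X_j)-1)$ for all $j$, which contradicts \eqref{eqamgm}.

Put $f_j=h_j/(n_j-k)$ and $f=f_1+\ldots+f_k$. For $v\in\bar A$ define the weight
\[
\gamma(v):=\frac{L+f(\bar A)}{n-2k}-f(v),
\]
and let $\gamma_A(v)$ be its average over the $k!$ orderings of $A$. This is a nonincreasing function of $v$, and it may take negative values.

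\begin{lem}\label{lemcost}
We have $\E\sum_{v\in\bar A}\gamma_A(v)\,U(A\cup\{v\})<\binom{n-k-\sigma}k$.
\end{lem}

\begin{proof}
Put $w_j(F)=\exp\big(f_1(F)+\ldots+f_j(F)\big)$, and let $Z_j$ be the sum of $w_j(F)$ over all $F\in\G$ contained in $V_{j+1}$. In particular, $Z_0=|\G|$.

Fix $X_1,\ldots,X_{j-1}$; this determines $w_j$. In the next two displays, $F$ ranges over the members of $\G$ contained in $V_j$. Such a set avoids $X_j$ with probability $1-\omega_j(F)/n_j$, so
\[
a_j\E[Z_j\mid X_1,\ldots,X_{j-1}]=\sum_Fw_j(F)\Big(b_j-\frac{b_j(\omega_j(F)-k)}{n_j-k}\Big).
\]
The weighted degree $v\mapsto\sum_{F\ni v}w_j(F)$ is nondecreasing on $V_j$, since $\G$ is terminal and every $f_i$ is nondecreasing. By Chebyshev's sum inequality, its inner product with $b_j(\omega_j-1)-h_j$ is nonnegative. Using also $u\le e^{u-1}$, we obtain
\[
a_j\E[Z_j\mid X_1,\ldots,X_{j-1}]\le\sum_Fw_j(F)\big(b_j-f_j(F)\big)\le e^{b_j-1}Z_{j-1}.
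\]
By \eqref{eqab} and $|\G|<\binom{n-\sigma}k$, it follows that $e^{L-1}\E Z_k<\binom{n-k-\sigma}k$.

For every $k$-set $F\subset\bar A$ we have $\gamma(\bar A\setminus F)=L+f(F)\le e^{L-1}w_k(F)$. Therefore
\[
\sum_{v\in\bar A}\gamma(v)\,U(A\cup\{v\})=\sum_{F\in\G,\ F\subset\bar A}\gamma(\bar A\setminus F)\le e^{L-1}Z_k ,
\]
and taking expectations proves the lemma.
\end{proof}

\begin{lem}\label{lembal}
\begin{itemize}
\item[(i)] Every $A\in\G$ satisfies $\gamma_A(\bar A)\ge\frac{nL}{n-k}$.
\item[(ii)] If all $k$-subsets of a $(k+1)$-set $B$ lie in $\G$, then $\sum_{v\in B}\gamma_{B\setminus\{v\}}(v)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $f_j(V_j)=0$, we have $f(\bar A)=-\sum_{j=1}^k\sum_{i=j}^kf_j(X_i)$.

(i) Fix $A$, and let $\E_A$ denote the average over its orderings. As $f_j$ depends only on $X_1,\ldots,X_{j-1}$, we have $\E_Af_j(X_i)=\E_Af_j(X_j)$ for $i\ge j$. Thus
\[
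-\E_Af(\bar A)=\E_A\sum_{j=1}^kc_j(S_j-S_{j-1}),\qquad\text{where }c_j=\frac{k-j+1}{n_j-k}.
\]
The numbers $c_j$ are positive and decreasing. Summation by parts and \eqref{eqS} give
\begin{equation}\label{eqloss}
-\E_Af(\bar A)\le c_1L=\frac{kL}{n-k}.
\end{equation}
Hence
\[
\gamma_A(\bar A)=\frac{(n-k)L+k\E_Af(\bar A)}{n-2k}\ge\frac{(n-k)^2-k^2}{(n-k)(n-2k)}\,L=\frac{nL}{n-k}.
\]

(ii) Let $\E_B$ denote the average over the orderings $X_1,\ldots,X_{k+1}$ of $B$. The first $k$ elements always form a member of $\G$, and the sum in question equals $(k+1)\E_B\gamma(X_{k+1})$. Now $\E_Bf_j(X_i)=\E_Bf_j(X_j)$ for $j\le i\le k+1$, and $(k-j+1)+(n-2k)=n_j-k$. So
\[
(n-2k)\E_B\gamma(X_{k+1})=L-\sum_{j=1}^k(n_j-k)\E_Bf_j(X_j)=L-\E_BS_k=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propstep}]
Let $u$ be the minimum of $U(B)$ over the $(k+1)$-sets $B$ that contain a member of $\ff$. If a $(k+1)$-set $B$ has $U(B)<u$, then Lemma~\ref{lembal}(ii) applies to it. Grouping the terms by $B=A\cup\{v\}$, we get
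\[
\E\sum_{v\in\bar A}\gamma_A(v)\big(U(A\cup\{v\})-u\big)=\E\sum_{v\in\bar A}\gamma_A(v)\big(U(A\cup\{v\})-u\big)_+ ,
\]
where $x_+=\max\{x,0\}$. For fixed $A$, both factors on the right are nonincreasing in $v$, and both have nonnegative sum. By Chebyshev's sum inequality, the right hand side is nonnegative. Lemmas~\ref{lembal}(i) and~\ref{lemcost} now give
\[
\frac{nL}{n-k}\,u\le\E\sum_{v\in\bar A}\gamma_A(v)\,U(A\cup\{v\})<\binom{n-k-\sigma}k .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{secgen}

We use induction on $s$. For $s=1$ the statement follows from the Erd\H os--Ko--Rado theorem, which gives $m(n,k,1)=\binom{n-1}{k-1}$ for $n\ge2k$.

Let $s\ge2$. Suppose that an initial family $\ff$ with $\nu(\ff)\le s$ has fewer than $\binom{n-\sigma}k$ missing sets. By Lemma~\ref{lemkk}(i), we may assume that $n=\lfloor(k+1)\sigma+\frac{3k-1}2\rfloor$. In the notation of Section~\ref{secstep}, let $\bar y$ and $\bar n$ be the means of the $y_j$ and of the $n_j$. Then
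\[
k\sigma-1<\bar y\le k\sigma,\qquad\bar n=\bar y+k+\sigma\ge k(\sigma+1),\qquad n-k\ge(k+1)\sigma .
\]
Condition \eqref{eqcond} follows from $\bar y\le k\sigma$ and the convexity of $y\mapsto\ln(1+\sigma/y)$.

\begin{lem}\label{lemL}
We have $L>0$ and $\frac{n-k}{nL}\le1+\frac1{\sigma(2s-1)}$.
\end{lem}

Assume this for the moment. Put $\sigma'=s-1+\frac12\ln(s-1)$ and $\delta=\sigma-\sigma'-1=\frac12\ln\frac s{s-1}$, so that $\delta\ge\frac1{2s-1}$. Then
\[
\binom{n-k-1-\sigma'}k\Big/\binom{n-k-\sigma}k=\prod_{j=1}^k\Big(1+\frac\delta{y_j}\Big)\ge1+\frac{k\delta}{\bar y}\ge1+\frac1{\sigma(2s-1)}.
\]
By Proposition~\ref{propstep}, some $(k+1)$-set $B$ contains a member of $\ff$ and is disjoint from fewer than $\binom{n-k-1-\sigma'}k$ missing sets. The members of $\ff$ disjoint from $B$ form a family with matching number at most $s-1$, on $n-k-1\ge\lfloor(k+1)\sigma'+\frac{3k-1}2\rfloor$ points. This contradicts the induction hypothesis and proves the theorem.

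\begin{proof}[Proof of Lemma~\ref{lemL}]
Put $T=\frac nk(1-L)=\sum_j\frac{n\sigma}{n_jy_j}$. We pair the terms with indices $j$ and $k+1-j$. With $d=\frac{k+1}2-j$ and $z=d^2/\bar y^2\le\frac1{16}$, the mean of the two values of $1/(n_jy_j)$ is
\[
\frac{\bar y\bar n+d^2}{(\bar y^2-d^2)(\bar n^2-d^2)}\le\frac1{\bar y\bar n}\cdot\frac{1+z}{(1-z)^2}\le\frac{1+4z}{\bar y\bar n}.
\]
The mean of $d^2$ is $(k^2-1)/12$, and $(k^2-1)(\sigma^2-1)\le(k\sigma-1)^2\le\bar y^2$. Writing $\theta=1/k$, we obtain
\[
T\le\frac{k\sigma}{\bar y}\cdot\frac n{\bar n}\cdot R\le\Phi(\theta)R,\qquad R:=1+\frac1{3(\sigma^2-1)},\qquad\Phi(\theta):=\frac{\sigma(2\sigma+3-\theta)}{(\sigma-\theta)(2\sigma+2)}.
\]

We claim that $\Phi(\theta)R\le\Psi(\theta):=1+\frac{1+\theta}{2\sigma-5/4}$ for $0\le\theta\le\frac13$. As $\Phi$ is convex and $\Psi$ is linear, it is enough to check the endpoints, where
\[
\frac{\Psi(0)}{\Phi(0)}=1+\frac{13}{16\sigma^2+14\sigma-15},\qquad\frac{\Psi(1/3)}{\Phi(1/3)}=1+\frac{38\sigma-1}{72\sigma^3+51\sigma^2-60\sigma}.
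\]
These are at least $R$ because $23\sigma^2-14\sigma-24\ge0$ and $14\sigma^3-18\sigma^2-18\sigma+1\ge0$ for $\sigma\ge2$.

Put $D=\sigma(2s-1)+1$. For $s\ge2$ we have $\ln s\ge\frac14+\frac1\sigma$, that is, $D\le\sigma(2\sigma-\frac54)$. Therefore
\[
T\le1+\frac{(1+\theta)\sigma}D\le1+\frac{n-k}{kD},\qquad\text{and so}\qquad L=1-\frac knT\ge\frac{n-k}n\Big(1-\frac1D\Big).
\]
Both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{secexact}

Put $C=3\sqrt{s\ln s}$, so that $249<C\le s/4$. Suppose that $\ff$ is initial, that $\nu(\ff)\le s$, and that the family $\G$ of missing sets satisfies $|\G|<\binom{n-s}k$. By Lemma~\ref{lemkk}(i), we may assume that $n=\lceil(k+1)(s+C)\rceil$. Let $N=n-s-1$, and let $\mu$ be the density of $\ff(\emptyset)$ on $[s+2,n]$.

The method of \cite{FK} shows that $\mu$ cannot be small. Theorem~\ref{thm2} and the lemmas of Section~\ref{prel} then give a contradiction.

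\subsection{A lower bound on $\mu$}
We need two known results. The first is Frankl's inequality \cite{F13}: an initial family with $\nu(\ff)\le s$ satisfies $|\ff(\emptyset)|\le s|\partial\ff(\emptyset)|$. The second is the following.

\begin{lem}[Frankl and Kupavskii {\cite[Sections 3 and 4.1]{FK}}]\label{lemFK}
Let $1\le x,q\le s+1$, let $t=s+x+1$ be an integer, and let $|Y|\ge tl$. Suppose that $\binom Yl\supset\ff_1\supset\ldots\supset\ff_{s+1}$ and that these families have no pairwise disjoint representatives. Let $\bb$ be a collection of $t$ pairwise disjoint $l$-subsets of $Y$, and put
\[
\eta=|\bb\cap\ff_{s+1}|,\qquad\xi=st-\sum_{i=1}^s|\bb\cap\ff_i|-q\eta .
\]
Then $\xi\ge\eta\big(x-\frac{q\eta}{s+1}\big)$ if $\eta\le x$, and $\xi\ge sx-q\eta$ if $\eta\ge x$. If $\bb$ is uniformly random, then $\Var\eta\le2\E\eta$.
\end{lem}

\begin{lem}\label{lemmu}
We have $\mu\ge0.56\,C/s$.
\end{lem}

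\begin{proof}
The families $\ff_i=\ff(\{i\})$, $i\in[s+1]$, are nested and have no pairwise disjoint representatives. Also $\partial\ff(\emptyset)\subset\ff_{s+1}$. If $\ff_{s+1}$ were empty, then $\ff$ would be contained in $\aaa(n,k,s)$. So we may put $q=1+|\ff(\emptyset)|/|\ff_{s+1}|$, and $q\le s+1$ by Frankl's inequality. The family $\aaa(n,k,s)$ contains every $k$-set with at least two points in $[s+1]$, and it is smaller than $\ff$. Hence
\begin{equation}\label{eqsum}
|\ff_1|+\ldots+|\ff_s|+q|\ff_{s+1}|>s\binom N{k-1}.
\end{equation}

Apply Lemma~\ref{lemFK} to a uniformly random $\bb$, with $l=k-1$, $t=\lfloor N/k\rfloor$ and $x=t-s-1$. We have $C-2<x\le\frac54C$, and in particular $x^2\ge60s$. Inequality \eqref{eqsum} says that $\E\xi<0$. Put $\eta_0=sx/q$. Since $\eta\le s$, both cases of the lemma give
\[
\xi\ge x\eta\Big(1-\frac\eta{\eta_0}\Big)-q(\eta-\eta_0)_+ .
\]

Suppose that $\bar\eta:=\E\eta\le0.9\eta_0$. We have $\E\eta^2\le\bar\eta(\bar\eta+2)$ and $(\eta-\eta_0)_+\le\frac{(\eta-\bar\eta)^2}{4(\eta_0-\bar\eta)}$. It follows that
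\[
\E\xi\ge\bar\eta\Big(0.1x-\frac{2q}s-\frac{5q^2}{sx}\Big)\ge\bar\eta\,(0.1x-2.01-0.084x)\ge0,
\]
a contradiction. So $q\bar\eta>0.9sx$. On the other hand, $\binom Nk\le t\binom N{k-1}$ gives
\[
q\bar\eta=t\,\frac{|\ff_{s+1}|+|\ff(\emptyset)|}{\binom N{k-1}}\le t(1+\mu t).
\]
Now $t\le0.006sx$, and $x/(s+1+x)^2$ is increasing for $x\le s+1$. Therefore
\[
\mu\ge\frac{0.894\,sx}{(s+1+x)^2}\ge\frac{0.894\,s(C-2)}{(s+C)^2}\ge0.56\,\frac Cs .\qedhere
\]
\end{proof}

\subsection{Completing the proof}
Let $\sigma=s+\frac12\ln s$, $n_0=\lfloor(k+1)\sigma+\frac{3k-1}2\rfloor$, $N_0=n_0-s-1$ and $r=n-n_0$. Then
\[
N_0-1\ge k\sigma+\frac{3k-4}2,\qquad\frac r{k+1}\ge C-\frac12\ln s-\frac32\ge0.98C .
\]

For $N_0\le i\le N$, let $\h_i$ be the restriction of $\ff(\emptyset)$ to the first $i$ points of $[s+2,n]$. Its density is at least $\mu$. The link of the first point in $\h_i$ is contained in $\ff(\{s+1\})$, so it has matching number at most $s$. By Theorem~\ref{thm2} for $(k-1)$-sets on $i-1$ points, the density of this link is at most
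\[
1-\prod_{j=1}^{k-1}\Big(1-\frac\sigma{i-j}\Big)\le1-\Big(1-\frac1k\Big)^{k-1}\le1-\frac1e .
\]
In particular $\mu\le1-1/e$. With Lemma~\ref{lemmu} and $C\le s/4$, this gives $\mu(1-\mu)\ge0.48C/s$.

Write the number of sets missing from $\h_i$ as $\binom{z_i}k$, and put $z=z_N$ and $w=\lceil z_{N_0}\rceil$. Applying Lemma~\ref{lemgrow} $r$ times, we get
\[
z-(w+r)\ge\frac{0.18\mu r}{k+1}-1\ge\frac{0.18\cdot0.98\cdot0.48\,C^2/s-1}{1-\mu}\ge\frac{0.6\ln s}{1-\mu}=:y .
\]

By Theorem~\ref{thm2}, at least $\binom{n_0-\sigma}k$ missing sets lie in $[n_0]$. Since $|\G(\emptyset)|=\binom zk$, Lemma~\ref{lemkk}(ii) gives
\begin{equation}\label{eqfinal}
\binom zk-\binom{z-y}k\le\binom zk-\binom{w+r}k\le|\G|-\binom{n-\sigma}k<\binom{n-s}k-\binom{n-\sigma}k .
\end{equation}
As $N\ge ks$, we have $ky/N\le0.012$. So the left hand side of \eqref{eqfinal} is at least
\[
(1-\mu)\binom Nk\Big(1-\Big(1-\frac yN\Big)^k\Big)\ge0.99(1-\mu)\,y\binom{N-1}{k-1}\ge0.59\ln s\binom{N-1}{k-1}.
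\]
By convexity of $x\mapsto\binom xk$, the right hand side is at most
\[
(\sigma-s)\binom{N+1}{k-1}\le0.51\ln s\binom{N-1}{k-1}.
\]
This contradiction proves Theorem~\ref{thm1}.\qed

\section{Concluding remarks}

Our results fall short of the full EMC. Theorem~\ref{thm1} says nothing for $s<1000$, Theorem~\ref{thm2} is exact only for $s=1$, and neither reaches the values $n<(k+1)s$, which include the transition between the two constructions when $s$ is large compared with $k$.

The logarithm in Theorem~\ref{thm2} comes mainly from \eqref{eqloss}. There we bound every $S_j$ by $L$, whereas for $\aaa(n,k,s)$ the sums $S_j$ grow roughly linearly from $0$ to $L$. A sharper treatment of this step seems to be the natural approach to the following problem.

\begin{prb}
Prove that $m(n,k,s)=\binom nk-\binom{n-s}k$ for all $k$ and $s$ whenever $n\ge(k+1)s+\frac32k$.
\end{prb}

\end{document}
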